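\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand\R{{\mathbf R}}
\newcommand\Q{{\mathbf Q}}
\newcommand\Z{{\mathbf Z}}
\newcommand\F{{\mathbf F}}
\newcommand\K{{\mathbf K}}
\newcommand\HH{{\mathbf H}}
\newcommand\OO{{\mathcal O}}
\newcommand\BB{{\mathcal B}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title{The sum-product phenomenon in progressions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a generalised arithmetic progression of rank $d$ and volume $V$ in a prime field $\F_p$, with $(2d)^dV$ at most a small power of $p$. We show that every large subset of $P$ with at least $((2d)^dV)^\eps$ elements has iterated product sets of arbitrarily large exponent. Neither the number of factors nor the power of $p$ depends on the rank. In particular, such progressions are almost disjoint from small multiplicative subgroups. We also obtain a Bombieri--Pila type bound modulo $p$ in every rank, and a many-fold sum-product estimate for arbitrary small sets $A\subset\F_p$ that uses $\exp(O(\sqrt{\log\log|A|}))$ summands and factors. The proofs use a determinant method in unboundedly many variables, and do not lift the progression to characteristic zero.
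\end{abstract}

\maketitle

\section{Introduction}

\subsection{The many-fold sum-product phenomenon}

For a finite subset $A$ of a ring, write $hA$ for the set of sums of $h$ elements of $A$, and $A^k$ for the set of products of $k$ elements. The basic sum-product theorems give a gain of a small power $|A|^\eps$ in $A+A$ or $A^2$. One expects much more from longer sums and products: away from subrings, $\max(|hA|,|A^k|)$ should exceed any fixed power of $|A|$ once $h$ and $k$ are large.

The model case is that of a subset of a \emph{progression}
\[ P=\{v_0+n_1v_1+\dots+n_dv_d:\ n_i\in\Z,\ 0\le n_i<L_i\}, \]
where the \emph{rank} $d$ and the lengths $L_i$ are positive integers. We do not assume that these sums are distinct, and we measure $P$ by
\[ \|P\|:=(2d)^dL_1\cdots L_d. \]
Two features make this case hard. The set $A$ may be very sparse in $P$, of size only $\|P\|^\eps$. Also, the rank may be nearly as large as $\log|A|$. In this paper we deal with both in the field $\F_p$ of prime order.

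\subsection{Prior results}

The gain $|A|^\eps$ in $\F_p$ goes back to Bourgain, Katz and Tao \cite{bkt}. Tao \cite{tao} extended it to all rings, for sets meeting few zero divisors, and Krupi\'nski and Machado \cite{km} have since given a structure theorem with no hypothesis on zero divisors. In $\F_p$, Lewko \cite{lewko} obtains the exponent $49/38-\eps$ when $|A|\le p^{1/3}$.

Unbounded exponents were first obtained by Bourgain and Chang \cite{bc}, for sets of integers. For real numbers they follow from work of Mudgal \cite{mudgal} together with the weak polynomial Freiman--Ruzsa theorem \cite{ggmt}, even though the Erd\H os--Szemer\'edi conjecture is false there \cite{bssz}. These arguments use prime factorisation or the subspace theorem, and so do not apply modulo $p$.

Progressions of \emph{fixed} rank are well understood. Chang \cite{chang} proved a divisor bound for them over the complex numbers. Kerr, Mello and Shparlinski \cite{kms} transferred it to $\F_p$ by lifting the generators $v_i$ to characteristic zero. This is the closest earlier work. Its conclusion is sharper than ours when it applies, but it requires $\max L_i\ll_d p^{\gamma}$ with $\gamma$ exponentially small in $d$, which forces $d=O(\log\log p)$. For points of curves modulo $p$ in products of intervals, see \cite{ccghsz}, \cite{kerr}, \cite{ms}.

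\subsection{New results}

In our main theorem the constants do not depend on the rank, which may be as large as a constant multiple of $\log p/\log\log p$.

\begin{theorem}[Growth in progressions]\label{main}
For every $\eps>0$ there are $k$ and $C$ with the following property. If $P\subset\F_p$ is a progression of any rank with $\|P\|^C\le p$, then every $A\subset P$ satisfies
\[ |A|\le\max\big(C,\ \|P\|^\eps,\ |A^k|^\eps\big). \]
\end{theorem}

For example, $P$ meets a coset of a multiplicative subgroup $G$ in at most $\max(C,\|P\|^\eps,|G|^\eps)$ points. The theorem follows from a version with polynomial dependence on the sparsity of $A$.

\begin{theorem}[Quantitative form]\label{quant}
For every $b\ge1$ there is $C$ with the following property. Let $\rho\ge2$, let $P\subset\F_p$ be a progression of rank $d$, and let $A\subset P$. Suppose that
\[ |A|\ge\max(\|P\|^{1/\rho},\rho^{Cd})\quad\text{and}\quad \log p\ge\rho^C\log\|P\|. \]
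Then $|A^k|>|A|^b$ for all $k\ge\rho^C$.
\end{theorem}

The same method counts points on polynomial graphs. As in the theorem of Bombieri and Pila \cite{bp}, the exponent tends to zero as the degree grows.

\begin{theorem}[Polynomial graphs]\label{graph}
There is an absolute constant $C$ such that, if $f\in\F_p[z]$ has degree $m\ge2$ and $P\subset\F_p$ is a progression of rank $d$ with $\|P\|^{96m}\le p$, then
\[ |\{z\in P:f(z)\in P\}|\le\max\big(\|P\|^{Cm^{-1/10}},\ m^{Cd}\big). \]
\end{theorem}

Uniformity in the rank lets us pass to sets with no assumed structure.

\begin{theorem}[Arbitrary sets]\label{sets}
For every $b\ge1$ there is $C$ with the following property. Let $h\ge k\ge C$ be integers, and let $A\subset\F_p$ satisfy
\[ 3\le|A|\le p^{1/k}\quad\text{and}\quad(\log h)(\log k)\ge C\log\log|A|. \]
Then $\max(|hA|,|A^k|)>|A|^b$.
\end{theorem}

Thus one may take $h=k=\exp(O_b(\sqrt{\log\log|A|}))$. We do not prove that $h$ and $k$ can both be bounded for arbitrary sets, which would be the full analogue of the Bourgain--Chang theorem.

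Here is the idea of the proof. If $A^k$ is small, then many $z\in A$ satisfy one equation $z^mW(y)=c$, where $y$ lists the coordinates of some other elements of $P$ and $\deg W$ is much smaller than $m$. We consider a space of polynomial functions, with rational coefficients, on the set of solutions. The equation forces this space to have small height. On the other hand, a space of functions that is almost closed under multiplication by coordinates separating many points must have large height. Both bounds are proportional to the dimension of the space, which therefore cancels. This is why the number of variables does not affect the constants.

The general strategy comes from the determinant method of Bombieri--Pila \cite{bp} and Heath-Brown \cite{hb}, written in Bost's language of slopes \cite{bost}. The use of a congruence to produce small integral polynomials recalls Coppersmith's method \cite{cop}, and the destabilising subspace in Lemma \ref{forms} is in the spirit of Faltings and W\"ustholz \cite{fw}.

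\subsection{Organisation of the paper}

Section \ref{heights} recalls facts on heights and proves the lower bound. Section \ref{keysec} proves the upper bound and the key proposition. Theorems \ref{main}--\ref{graph} are deduced in Section \ref{proofs}. Section \ref{special} treats multiplicative progressions and sets with small iterated sum sets, and contains the proof of Theorem \ref{sets}.

We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, with subscripts indicating what $C$ may depend on.

\section{Height estimates}\label{heights}

\subsection{Hermitian bundles}

Let $\K$ be a number field with ring of integers $\OO$. A \emph{bundle} is a finitely generated projective $\OO$-module with a conjugation-invariant family of Hermitian norms, one for each complex embedding. Its \emph{height} $\hgt(E)$ is minus its Arakelov degree, divided by $[\K:\Q]$; see \cite{chen} for definitions. Over $\Z$ this is the logarithm of the covolume. Height is additive in exact sequences and unchanged by extension of scalars. Passing to an overlattice of index $i$ lowers it by $\log i/[\K:\Q]$.

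Let $\lambda(E)$ be the maximum of $\hgt(E')/\rk E'$ over non-zero quotient bundles $E'$. For $\OO^n$ with its standard norms, $\lambda=0$. We use three facts.

\begin{itemize}
\item[(H1)] For real $a$, the function $\hgt(U)+a\rk U$ on saturated submodules $U\subset E$ attains its minimum, and has a unique largest minimiser. This is a term of the Harder--Narasimhan filtration \cite{grayson}.
\item[(H2)] Suppose that $E$ is spanned over $\K$ by the images of $\OO$-linear maps $E_i\to E$ of norm at most $e^c$ at every embedding. Then $\hgt(E)\le(c+\max_i\lambda(E_i))\rk E$.
\item[(H3)] $\lambda(E_1\otimes\dots\otimes E_n)\le\sum_i(\lambda(E_i)+\log\rk E_i)$.
\end{itemize}

For (H2), filter $E$ by the saturations of the successive sums of the images, and note that each graded piece contains a quotient of some $E_i$ with finite index. Statement (H3) is the dual form of Chen's theorem \cite[Theorem 1.1]{chen}. It is important for us that it does not involve the discriminant of $\K$.

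\subsection{Spaces of functions}

Let $S$ be a finite set and $F\subset\Q^S$ a subspace. Put $F_\Z:=F\cap\Z^S$ and $\hgt(F):=\hgt(F_\Z)\ge0$, using the Euclidean norm. For $E\subset S$, let $F(E)$ be the space of functions in $F$ supported in $E$. Restriction to a subset $S'$ has kernel $F(S\setminus S')$ and does not increase norms. Hence
\begin{equation}\label{split}
\hgt(F)\ge\hgt(F(S\setminus S'))+\hgt(F|_{S'})+\log\big[(F|_{S'})_\Z:F_\Z|_{S'}\big].
\end{equation}
Call $F$ \emph{$\theta$-spread} if $|E|\ge\theta\dim F(E)$ for every $E\subset S$. This property passes to subspaces.

\begin{lemma}[Pruning]\label{prune}
Let $\theta>0$, and let $E\subset S$ maximise $\theta\dim F(E)-|E|$. Then $|E|\le\theta\dim F$, and $F|_{S\setminus E}$ is $\theta$-spread.
\end{lemma}

\begin{proof}
For the first claim, compare $E$ with the empty set. For the second, compare $E$ with $E\cup E'$, where $E'\subset S\setminus E$. The restricted functions supported in $E'$ form a space of dimension $\dim F(E\cup E')-\dim F(E)\le|E'|/\theta$.
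\end{proof}

From now until the end of Section \ref{keysec}, fix integers $d\ge1$ and $L\ge\max(d,2)$, and set
\[ \BB:=\{0,\dots,L-1\}^d,\qquad\tau:=d\log L. \]
For non-empty $S\subset\BB$, let $\langle S-S\rangle$ be the lattice generated by $S-S$, and put
\[ \omega(S):=\rk\langle S-S\rangle\cdot\log_2(2dL)-\log_2\operatorname{covol}\langle S-S\rangle. \]
Differences have length at most $dL$, so Hadamard's inequality gives
\begin{equation}\label{omega}
0\le\omega(S)\le5\tau.
\end{equation}
If $\emptyset\ne S'\subset S$, then $\omega(S')\le\omega(S)$, and $\omega(S')\le\omega(S)-1$ when the two lattices differ. When the ranks agree, this holds because a proper sublattice has index at least $2$. When the rank drops by $r$, adjoining $r$ differences shows that $\operatorname{covol}\langle S-S\rangle\le(dL)^r\operatorname{covol}\langle S'-S'\rangle$, so $\omega$ drops by at least $r$.

\begin{lemma}[Lower bound for the height]\label{lower}
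Let $S\subset\BB$ be non-empty, and let $u:\Z^d\to\Z^n$ be a linear map that is injective on $S$. Let $T\ge1$ and $s\ge0$ be integers, and let $0<\eps\le1/8$. Let $F'\subset F\subset\Q^S$ be subspaces with $g(u)F'\subset F$ for every rational polynomial $g$ of degree at most $T$. Suppose that $F$ is $\theta$-spread, where
\[ \theta\ge\eps^{-2s}(1-\eps)^{-\omega(S)}. \]
Then
\begin{equation}\label{lowerbd}
\hgt(F)\ge\frac{\log2}{2}\,sT\Big(\frac\eps4\dim F-\dim(F/F')\Big).
\end{equation}
\end{lemma}

\begin{proof}
We induct on $\dim F+|S|$. Write $N=\dim F$. We may assume that $s,N\ge1$, and that there is no point of $S$ at which all of $F$ vanishes. As $\theta>1$, we have $|S|\ge2$.

For $S'\subset S$, the pair $(F',F)$ splits into the pair of kernels of restriction to $S'$ and the pair of restrictions. Both pairs inherit the hypothesis on multiplication by $g(u)$, and the right side of \eqref{lowerbd} is additive under this splitting.

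Some coordinate of $u$ is non-constant on $S$. Subtract one of its values and divide by the largest possible power of $2$. This gives an affine function $w$ of $u$ that is integer-valued on $S$ and takes both parities. For $i\in\{0,1\}$, let $S_i$ be the set where $w\equiv i\pmod2$. The linear part of $w$ is even on $\langle S_i-S_i\rangle$ but not on $\langle S-S\rangle$, so $\omega(S_i)\le\omega(S)-1$.

Apply Lemma \ref{prune} to $F|_{S_i}$ with parameter $(1-\eps)\theta$. Suppose that, for some $i$, a non-empty set $S'\subset S_i$ remains. Then the induction hypothesis applies with the same $s$ to both $F|_{S'}$ and $F(S\setminus S')$, and \eqref{split} finishes the proof. We may therefore assume that for both $i$ the maximiser is all of $S_i$. This means that
\begin{equation}\label{balanced}
|S_i|-|E|\le(1-\eps)\theta\big(N-\dim F(E\cup S_{1-i})\big)\qquad(E\subset S_i).
\end{equation}

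Now apply Lemma \ref{prune} to $F|_{S_i}$ with parameter $\eps^2\theta$. We get $E_i\subset S_i$ with $|E_i|\le\eps^2\theta N$ such that the restriction of $F$ to $S_i':=S_i\setminus E_i$ is $\eps^2\theta$-spread. The kernel of this restriction is $V_i:=F(E_i\cup S_{1-i})$; call its dimension $v_i$. Since $F$ is $\theta$-spread, \eqref{balanced} gives
\[ \theta v_{1-i}\le|S_i|+|E_{1-i}|\le2\eps^2\theta N+(1-\eps)\theta(N-v_i). \]
Adding the two inequalities gives $(2-\eps)(v_0+v_1)\le(2-2\eps+4\eps^2)N$, so
\begin{equation}\label{overlap}
v_0+v_1\le(1-\eps/4)N.
\end{equation}

We next estimate the index in \eqref{split}. Let $r_i$ be the dimension of the image of $F'_\Z$ in $\F_2^{S_i}$. As $F'_\Z$ is saturated in $\Z^S$, we have $r_0+r_1\ge\dim F'$. The functions $w^Tf$ with $f\in F'_\Z$ lie in $F_\Z$ and span a space of dimension $r_1$ modulo $2$. Their images in the lattice $F_\Z|_{S_0'}\cong F_\Z/(V_0)_\Z$ therefore span at least $r_1-v_0$ dimensions modulo twice that lattice. All these images are divisible by $2^T$ in $\Z^{S_0'}$. Hence the index in \eqref{split} for $S'=S_0'$ is at least $2^{T(r_1-v_0)}$. Using $(w-1)^T$ instead, the index for $S_1'$ is at least $2^{T(r_0-v_1)}$. By \eqref{overlap}, for one value of $i$ the logarithm of the index is at least
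\[ \frac{\log2}{2}\,T\Big(\frac\eps4N-\dim(F/F')\Big). \]
Apply the induction hypothesis to $V_i$ and $F|_{S_i'}$ with $s-1$ in place of $s$, and use \eqref{split}.
\end{proof}

\section{The key proposition}\label{keysec}

\begin{proposition}[Equations of unbalanced degree]\label{key}
Let $j\ge1$, and let $\rho$ be an integer that is sufficiently large in terms of $j$. Let $D,m$ be positive integers with
\[ \rho^{10}D\le m\le\rho^{11j},\qquad\log p\ge24m\tau. \]
Let $\phi:\Z^d\to\F_p$ be a homomorphism, let $W$ be a polynomial over $\F_p$ of degree at most $D$ in $jd$ variables, and let $Z\subset\phi(\BB)$. Assume one of the following.
\begin{itemize}
\item[(i)] There is $c\ne0$ such that every $z\in Z$ satisfies $z^mW(y)=c$ for some $y\in\BB^j$.
\item[(ii)] There is $f\in\F_p[z]$ of degree $m$ such that every $z\in Z$ satisfies $f(z)=W(y)$ for some $y\in\BB^j$.
\end{itemize}
Then $|Z|\le\max(e^{\tau/\rho},\rho^{O_j(d)})$.
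\end{proposition}

We keep these hypotheses throughout the section, and may assume $\phi\ne0$. Put $\nu:=\lfloor\log p/(4\tau)\rfloor$, so that
\begin{equation}\label{nu}
\nu\ge6m,\qquad4\tau\le\frac{\log p}{\nu}\le8\tau.
\end{equation}
Let $\pi^\nu=p$, and let $\K$ be the Galois closure of $\Q(\pi)$. The ideal $\pi\OO$ is Galois invariant, and $\log|\OO/\pi\OO|/[\K:\Q]=(\log p)/\nu$.

We regard elements of $\K^d$ as linear forms on $\BB$. At each embedding we give them $L^2$ times the standard norm, so that evaluation at a point of $\BB$ has norm at most $1$.

\begin{lemma}[Choice of coordinates]\label{forms}
There are a lattice $U_0\subset\Z^d$ of linear forms, and a form $\psi\in U_0$ reducing to $\phi$ modulo $p$, such that the bundle $U:=\OO U_0+\OO\pi^{-1}\psi$ has $\lambda(U)\le-\log L$.
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be an integral form lifting $\phi$, and put $E:=\OO^d+\OO\pi^{-1}\tilde\phi$. This module does not depend on the lift. By \eqref{nu},
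\[ \hgt(E)+d\log L=3\tau-(\log p)/\nu<0. \]
Let $U\subset E$ be the largest minimiser of $\hgt(U)+\rk U\log L$, given by (H1). Then $\hgt(U)<0$. Comparing $U$ with its saturated submodules gives $\lambda(U)\le-\log L$.

By uniqueness $U$ is Galois invariant, so its span is defined over $\Q$. Let $U_0$ be the set of integral forms in this span. If no element of $U_0$ reduced to $\phi$, then $\tilde\phi$ would be non-zero modulo $p$ in the free group $\Z^d/U_0$. This would force $U=\OO U_0$, whose height is non-negative. So some $\psi\in U_0$ reduces to $\phi$, and taking $\tilde\phi=\psi$ gives the formula for $U$.
\end{proof}

Let $u=(u_1,\dots,u_n)$ be a basis of $U_0$. For each $z\in Z$ choose one $x\in\BB$ with $\phi(x)=z$, and one $y=y(x)$ as in (i) or (ii). Let $S$ be any non-empty subset of the chosen points $x$. Since $u$ determines $\psi$, it is injective on $S$.

Put $M:=\rho^5$ and $\eta:=DM/m\le\rho^{-5}$. Let $G_r\subset\Q^S$ be the span of the functions
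\[ u(x)^\alpha y(x)^\beta,\qquad|\alpha|+M|\beta|\le r, \]
so that $G_r=0$ for $r<0$. Write
\[ N(r):=\dim G_r,\qquad I(r):=\sum_{r'\le r}N(r'). \]

\begin{lemma}[Upper bound for the height]\label{upper}
For every integer $R\ge0$,
\[ \hgt(G_R)\ll_j\tau\Big(m+\frac R{Md}\Big)N(R)+\tau\eta I(R). \]
\end{lemma}

\begin{proof}
Let $\Lambda_r:=(G_r)_\Z$ and $\Gamma_r:=\Lambda_r/\Lambda_{r-1}$, with the quotient norm. Then $\hgt(G_R)=\sum_{r\le R}\hgt(\Gamma_r)$. The reduction $\overline\Lambda_r\subset\F_p^S$ has dimension $N(r)$, and $\Gamma_r/p\Gamma_r=\overline\Lambda_r/\overline\Lambda_{r-1}$. Multiplication by $\psi$ induces maps $\Gamma_r\to\Gamma_{r+1}$. Let $a_r$ be the rank modulo $p$ of $\psi^m:\Gamma_r\to\Gamma_{r+m}$.

\smallskip
\emph{Step 1: the ranks $a_r$ are small.} We claim that for every integer $R$,
\begin{equation}\label{ranks}
\sum_{r\le R-m}a_r\le\eta N(R).
\end{equation}
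In case (ii), $\psi^m$ is congruent modulo $p$ to an element of $\Lambda_{m-1}$, because $DM<m$. So every $a_r$ is zero.

In case (i), consider multiplication by $z^m$ as a map $\overline\Lambda_r\to\F_p^S/\overline\Lambda_r$, where $z=\phi(x)$. It kills $W\overline\Lambda_{r-DM}$. This subspace has dimension $N(r-DM)$, since $W$ vanishes nowhere on $S$. On the other hand, the rank of a filtered map is at least the sum of the ranks of its graded pieces. Therefore
\[ \sum_{r-m<r'\le r}a_{r'}\le N(r)-N(r-DM). \]
Sum this over $r\le R$. Each $a_{r'}$ with $r'\le R-m$ occurs $m$ times, while the right side telescopes to at most $DM\,N(R)$. This proves \eqref{ranks}.

\smallskip
\emph{Step 2: an overlattice of small height.} Inside $\Gamma_r\otimes\K$, define
\[ \widetilde\Gamma_r:=\sum_{i\ge0}\OO\,\pi^{-i}\psi^i\Gamma_{r-i}. \]
Let $Y=\OO^{jd}$ be the bundle of linear forms in $y$, with $jL^2$ times the standard norms. For $a+Mb=r$, multiplying forms and evaluating on $S$ gives a map $U^{\otimes a}\otimes Y^{\otimes b}\to\widetilde\Gamma_r$. Evaluation at one point has norm at most $1$, so this map has norm at most $|S|^{1/2}\le e^{\tau/2}$. The images span $\Gamma_r\otimes\K$. We have
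\[ \lambda(U)+\log\rk U\le0,\qquad\lambda(Y)+\log\rk Y\ll_j\log L=\tau/d. \]
So (H2) and (H3) give
\begin{equation}\label{tilde}
\sum_{r\le R}\hgt(\widetilde\Gamma_r)\le O_j\Big(\tau\Big(1+\frac R{Md}\Big)N(R)\Big).
\end{equation}

\smallskip
\emph{Step 3: the index of the overlattice.} For $i\ge1$ put $l=\lceil i/\nu\rceil$. Let $\kappa(r,i)$ be the number of elementary divisors of $\psi^i:\Gamma_{r-i}\to\Gamma_r$ that are not divisible by $p^l$.

Build $\widetilde\Gamma_r$ from $\OO\Gamma_r$ by adjoining the terms $i=1,2,\dots$ in turn. The quotient at stage $i$ is killed by $\pi$, since $\psi^i\Gamma_{r-i}\subset\psi^{i-1}\Gamma_{r-i+1}$. It is generated by $\kappa(r,i)$ elements, since $\pi^{-i}p^l\in\OO$. By \eqref{nu},
\begin{equation}\label{index}
\hgt(\Gamma_r)\le\hgt(\widetilde\Gamma_r)+8\tau\sum_{i\ge1}\kappa(r,i).
\end{equation}

We sum $\kappa(r,i)$ over $r\le R$ in three ranges of $i$. The terms with $i<m$ contribute at most $mN(R)$. For $m\le i\le\nu$ we have $\kappa(r,i)\le a_{r-i}$, so by \eqref{ranks} these terms contribute at most $\eta I(R)$.

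Now let $i>\nu$. Then $l\ge2$ and $i>6m(l-1)\ge2(2l-1)m$. Write $\kappa=\kappa(r,i)$, and suppose $\kappa>0$. Some $\kappa\times\kappa$ minor of $\psi^i$ has $p$-adic valuation at most $\kappa(l-1)$. But $\psi^i$ begins with $2l-1$ successive maps $\psi^m$, and the $\kappa$-th exterior power of $\psi^m:\Gamma_{r'}\to\Gamma_{r'+m}$ is divisible by $p^{\max(0,\kappa-a_{r'})}$. Comparing valuations gives
\[ l\kappa(r,i)\le\sum_{t=0}^{2l-2}a_{r-i+tm}. \]
By \eqref{ranks}, it follows that
\[ \sum_{r\le R}\kappa(r,i)\le2\eta N\big(R-i+(2l-1)m\big)\le2\eta N(R-\lceil i/2\rceil). \]
So this range contributes at most $4\eta I(R)$. Combining the three bounds with \eqref{tilde} and \eqref{index} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Implied constants may depend on $j$. Put $\zeta:=\log|Z|$, and suppose that $\zeta\ge\tau/\rho$ and $\zeta\ge C_jd\log\rho$, with $C_j$ large.

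There are at most $d_1:=(j+1)d$ variables $u,y$. Put $R_1:=m\rho^6(d_1+1)$. Whatever the choice of $S$, counting monomials gives
\begin{equation}\label{count}
N(R_1)\le I(R_1)\le\binom{R_1+d_1+1}{d_1+1}\le\rho^{O(d)}<e^{\zeta/2}.
\end{equation}
Start with all $e^\zeta$ chosen points, and apply Lemma \ref{prune} to $G_{R_1}$ with $\theta:=e^{\zeta/2}$. By \eqref{count}, some points remain. Take $S$ to be the set of remaining points. Then $G_r$ is $\theta$-spread for all $r\le R_1$.

Next we choose the degree. Let
\[ q:=\max_{0\le r\le R_1}I(r)/N(r). \]
Then $I(r-1)\le e^{-1/q}I(r)$ for $1\le r\le R_1$, and $I(0)=1$. So \eqref{count} gives $R_1\ll qd\log\rho$, and hence
\begin{equation}\label{q}
m\ll\frac{q\log\rho}{\rho^6},\qquad\frac{R_1}{Md}\ll\frac{q\log\rho}{\rho^5}.
\end{equation}
Put $\eps:=1/(40\rho)$ and $T:=\lfloor\eps q/16\rfloor$. By \eqref{q}, $T\ge1$, and so $T\gg q/\rho$. There is $0\le R\le R_1$ with
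\[ N(R-T)\ge(1-\eps/8)N(R). \]
Indeed, otherwise every $0\le r\le R_1$ would satisfy
\[ I(r)\le T\sum_{i\ge0}N(r-iT)\le8TN(r)/\eps\le qN(r)/2, \]
contrary to the definition of $q$.

Let $s:=\lfloor\zeta/(8\log(1/\eps))\rfloor$. Since $C_j$ and $\rho$ are large, $s\ge1$ and $s\ge\tau/\rho^2$. By \eqref{omega},
\[ \eps^{-2s}(1-\eps)^{-\omega(S)}\le e^{\zeta/4}e^{10\eps\tau}\le\theta. \]
Lemma \ref{lower}, with $F=G_R$ and $F'=G_{R-T}$, now gives
\[ \hgt(G_R)\gg sT\eps N(R)\gg\rho^{-4}\,q\tau N(R). \]
On the other hand $I(R)\le qN(R)$, so Lemma \ref{upper} and \eqref{q} give
\[ \hgt(G_R)\ll\rho^{-5}(\log\rho)\,q\tau N(R). \]
For large $\rho$ these bounds are incompatible. \qed

\section{Proofs of theorems}\label{proofs}

We first place a progression $P$ of rank $d$ in the image of a cube. Let $L:=\lceil\|P\|^{1/d}\rceil$, so that $2d\le L\le\|P\|^{2/d}$. Writing each $n_i$ in base $L$ takes $\sum_i\lceil\log L_i/\log L\rceil\le2d-1$ digits in all. One further coordinate accounts for $v_0$. Thus
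\begin{equation}\label{cube}
P\subset\phi(\BB),\qquad\BB=\{0,\dots,L-1\}^{2d},\qquad\tau=2d\log L\le4\log\|P\|
\end{equation}
for some homomorphism $\phi$. We apply Proposition \ref{key} to this cube, with $2d$ in place of $d$.

\subsection{Proof of Theorem \ref{quant}}

Suppose that $|A^k|\le|A|^b$, and put $A':=A\setminus\{0\}$. As $C$ is large, $|A'|\ge|A|^{1/2}$. Let $J:=\lceil4b\rceil$. Choose an integer $\rho_1$ with $16\rho<\rho_1\ll_b\rho$ that is large enough for Proposition \ref{key} for every $j\le J$. Put $w:=2\rho_1^{10}$ and
\[ A_j:=\{a_0a_1^w\cdots a_{j-1}^{w^{j-1}}:a_0,\dots,a_{j-1}\in A'\}. \]
For large $C$ we have $k\ge w^{J+1}$, so $|A_{J+1}|\le|A^k|\le|A'|^{2b}$. Hence there is $1\le j\le J$ with $|A_{j+1}|\le|A'|^{1/2}|A_j|$.

Set $m:=w^j$, and consider the map $(z,v)\mapsto z^mv$ from $A'\times A_j$ to $A_{j+1}$. Some $c\ne0$ has at least $|A'|^{1/2}$ preimages, and these have distinct first coordinates. Let $Z$ be the set of these first coordinates. It satisfies hypothesis (i) of Proposition \ref{key} with
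\[ W(y_0,\dots,y_{j-1})=\prod_{i<j}\phi(y_i)^{w^i},\qquad D=2w^{j-1}. \]
Here $\rho_1^{10}D=m\le\rho_1^{11j}$, and $\log p\ge24m\tau$ if $C$ is large. The proposition and \eqref{cube} give
\[ |A|\le|Z|^4\le\max\big(\|P\|^{16/\rho_1},\ \rho^{O_b(d)}\big). \]
For large $C$ this contradicts the lower bound on $|A|$. \qed

\subsection{Proof of Theorem \ref{main}}

We may assume $\eps\le1/2$. Let $C_0$ be the constant in Theorem \ref{quant} for $b=1/\eps$. Put $\rho=1/\eps$ and $k=\lceil\rho^{C_0}\rceil$, and take $C\ge k$. Suppose that $|A|>\|P\|^\eps$. If $|A|\ge\rho^{C_0d}$, then Theorem \ref{quant} gives $|A|<|A^k|^\eps$. Otherwise $(2d)^{\eps d}<|A|<\rho^{C_0d}$. This bounds $d$, and then $|A|$, in terms of $\eps$. \qed

\subsection{Proof of Theorem \ref{graph}}

For bounded $m$ the claim is trivial once $C$ is large. Otherwise use \eqref{cube} and case (ii) of Proposition \ref{key}, with $j=D=1$, $W=\phi$ and $\rho=\lfloor m^{1/10}\rfloor$. \qed

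\section{Special cases}\label{special}

\subsection{Multiplicative progressions}

Let $G_0$ be a subgroup of $\F_p^\times$, let $g_0,\dots,g_r\in\F_p^\times$ with $r\ge1$, and put
\[ G:=G_0\cdot\{g_0g_1^{n_1}\cdots g_r^{n_r}:0\le n_i<M_i\},\qquad\|G\|:=(2r)^r|G_0|M_1\cdots M_r. \]

\begin{corollary}
For every $\eps>0$ there is $C$ such that $|P\cap G|\le C\max(\|P\|,\|G\|)^\eps$ whenever $\|P\|^C\le p$, whatever the two ranks.
\end{corollary}

\begin{proof}
We have $|G^k|\le k^r|G_0|M_1\cdots M_r\le k^k\|G\|$. Apply Theorem \ref{main} to $A=P\cap G$.
\end{proof}

\subsection{Sets with small iterated sum sets}

To prove Theorem \ref{sets} we must place a large part of $A$ in a progression. The first step is an entropy minimisation in the manner of Gowers, Green, Manners and Tao \cite{ggmt}. The idea of using it to obtain slow growth, and then applying Fourier analysis, is due to Raghavan \cite{rag}. We prove the version we need. Shannon entropy is denoted by $\HH$.

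\begin{lemma}[Slow growth]\label{slow}
Let $B$ be a finite non-empty subset of an abelian group with $|B+B|\le K|B|$, and let $\gamma>0$. There is a random variable $X$ in $B$ with $\HH(X)\ge\log|B|-2\gamma^{-1}\log K$ such that, whenever $n$ is a power of $2$, the sum $S_n$ of $n$ independent copies of $X$ satisfies
\[ \HH(S_n)\le\HH(X)+2n^{3\gamma}\gamma^{-1}\log K. \]
\end{lemma}

\begin{proof}
For independent $X,Y$, put $\sigma(X,Y):=\HH(X+Y)-\frac12(\HH(X)+\HH(Y))\ge0$. Choose $X,Y$ in $B$ to minimise $\sigma(X,Y)-\frac\gamma2(\HH(X)+\HH(Y))$. Comparison with uniform variables gives the bound on $\HH(X)$, and also $\sigma:=\sigma(X,Y)\le\log K$.

Let $S_n=X_1+\dots+X_n$ and $T_n=Y_1+\dots+Y_n$ be sums of independent copies, and put
\[ g(n):=\tfrac12\big(\HH(S_n)-\HH(X)+\HH(T_n)-\HH(Y)\big). \]
Let $\sigma_n'$ be the average of $\sigma(\cdot,\cdot)$ over the conditional laws of $X_n$ given $S_n$ and of $Y_n$ given $T_n$. The chain rule gives
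\begin{gather*}
\HH(S_{n-1}+T_{n-1})+\HH(X+Y)\ge\HH(S_n+T_n)+\HH(X_n+Y_n\mid S_n,T_n),\\
\HH(X_n\mid S_n)=\HH(X)+\HH(S_{n-1})-\HH(S_n),
\end{gather*}
and likewise for $Y_n$. Hence $\sigma(S_n,T_n)+\sigma_n'\le\sigma(S_{n-1},T_{n-1})+\sigma$ for $n\ge2$. Minimality gives $\sigma_n'\ge\sigma-\gamma(g(n)-g(n-1))$. Summing, we get $\sigma(S_n,T_n)\le\sigma+\gamma g(n)$.

By submodularity of the entropy of independent sums, $\HH(S_{2n})\le2\HH(S_n+T_n)-\HH(T_n)$, and symmetrically for $T_{2n}$. So
\[ g(2n)\le g(n)+2\sigma(S_n,T_n)\le(1+2\gamma)g(n)+2\sigma. \]
Since $g(1)=0$, we obtain $g(2^i)\le(1+2\gamma)^i\sigma/\gamma$, which suffices.
\end{proof}

We need two further known results.
\begin{itemize}
\item[(F1)] If $B\subset\Z^n$ is finite and $|B+B|\le K|B|$ with $K\ge2$, then some affine subspace of dimension $O(\log K)$ contains $K^{-O(1)}|B|$ points of $B$ \cite[Theorem 1.3]{ggmt}.
\item[(F2)] If a symmetric convex body contains $N$ points of a lattice of rank $d$, and these points span, then they lie in a progression $P$ of rank $d$ with $\|P\|\le(2d)^{O(d)}N$; see \cite{vhk}.
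\end{itemize}
For (F2) in this form, use Minkowski's second theorem to choose a basis of the dual lattice whose suprema on the body have product at most $(2d)^{O(d)}$ times the ratio of volume to covolume. Each supremum is at least $1$, and the ratio is at most $d!\,N$ by Blichfeldt's inequality.

\begin{lemma}[Finding a progression]\label{find}
For every $b\ge1$ there are $h_0$ and $C_1$ with the following property. Let $A\subset\F_p$ and $\delta:=\log|A|$. Let $h_0\le h\le\delta$ be an integer, and put $\rho:=\delta^{C_1/\log h}$. If $|hA|\le|A|^b$ and $\log p\ge\rho\delta$, then there is a progression $P$ of rank at most $C_1\delta/\log h$ with $\|P\|\le|A|^\rho$ and $|A\cap P|\ge|A|^{1/2}$.
\end{lemma}

\begin{proof}
We take $h_0$, and hence $\delta$, large. Define $K$ by $\log K=b\delta/\log h$. By pigeonholing, some $B=2^iA$ with $2^{i+1}\le h$ has $|B+B|\le K|B|$. Then also $|A+B|\le K|B|$. So for every $B'\subset B$ there is $c$ with
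\begin{equation}\label{cover}
|A\cap(c-B')|\ge\frac{|A||B'|}{K|B|}.
\end{equation}

\smallskip
\emph{Step 1: a first progression.} Apply Lemma \ref{slow} with $\gamma=40b/\log h$, and let $n$ be a power of $2$ in $[\delta^{20},2\delta^{20}]$. Then
\[ \HH(X)\ge\log|B|-\delta/20,\qquad\HH(S_n)\le\Delta:=\delta(b+\delta^{63\gamma})\le\delta^2. \]
Write $\chi(x)=e^{2\pi ix/p}$ and $\hat\mu(\xi)=\mathbf E\chi(\xi X)$. Two independent copies of $S_n$ agree with probability at least $e^{-\Delta}$, so $\sum_\xi|\hat\mu(\xi)|^{2n}\ge pe^{-\Delta}$. Hence the set $\Xi$ of $\xi$ with $|\hat\mu(\xi)|^{2n}\ge e^{-\Delta}/2$ has at least $pe^{-\Delta}/2$ elements. On $\Xi$ we have $1-|\hat\mu|^2\le2\Delta/n$.

Define a subadditive function $|x|_\Xi$ by $|x|_\Xi^2:=\mathbf E_{\xi\in\Xi}|1-\chi(\xi x)|^2$. By Parseval's identity, at most $8e^\Delta$ elements have $|x|_\Xi\le1$. Also $\mathbf E|X_1-X_2|_\Xi^2\le4\Delta/n$. So for some $x_0$, the variable $X$ lies with probability at least $1/2$ in
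\[ B_1:=\{x\in B:|x-x_0|_\Xi\le\delta^{-8}\}. \]
From $\HH(X)\le\log2+\frac12\log|B_1|+\frac12\log|B|$ we get $|B_1|\ge\frac14e^{-\delta/10}|B|$.

Let $Q:=\lceil\delta^2\rceil$. Choose a maximal family $g_1,\dots,g_r\in B_1-x_0$ having no non-trivial linear relation with integer coefficients in $[-Q,Q]$. Then $r\le\Delta/\log\delta$. Otherwise the combinations of $\lceil\Delta/\log\delta\rceil$ of them with coefficients in $[0,Q]$ would give $e^{2\Delta}$ distinct elements with $|x|_\Xi\le1$.

By maximality, for each $x\in B_1$ there is $1\le t\le Q$ such that $t(x-x_0)$ is a combination of the $g_i$ with coefficients in $[-Q,Q]$. Fix the most popular $t$, and define $\phi:\Z^r\to\F_p$ by $\phi(v)=t^{-1}\sum v_ig_i$. By \eqref{cover}, there is $A_1\subset A$ with $|A_1|\ge|A|^{3/4}$ lying in a translate of $\phi(\Z^r\cap[-Q,Q]^r)$.

\smallskip
\emph{Step 2: reducing the rank.} Choose a maximal linearly independent family of vectors in $\ker\phi\cap[-2hQ,2hQ]^r$. Let $E$ be the set of all integer points in their span. By Hadamard's inequality, the family generates a subgroup of $E$ of index at most $\delta^{5r}\le e^{5\Delta}$. This is less than $p$ if $C_1$ is large, so $\phi$ vanishes on $E$.

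Lift the translate of $A_1$ injectively to $\Z^r\cap[-Q,Q]^r$, and let $\tilde A$ be its image in the free abelian group $\Z^r/E$. By the choice of $E$, the map $\phi$ is injective on $h\tilde A$. Thus $|h\tilde A|\le|A|^b$. As before, some $2^i\tilde A$ has doubling at most $K$. By (F1) and the analogue of \eqref{cover}, there is $\tilde A_2\subset\tilde A$ of affine dimension $d\ll\log K$ with
\[ |\tilde A_2|\ge K^{-O(1)}|A_1|\ge|A|^{1/2}. \]

The differences of $\tilde A_2$ lie in the projection of the real cube $[-2Q,2Q]^r$. Reducing by the chosen family, each lattice point in this projection has a representative in $\Z^r$ with entries of size at most $2Q+2hQr\le\delta^6$. So there are at most $e^{7\Delta}$ such points. Apply (F2) in the span of the differences of $\tilde A_2$, map by $\phi$, and translate. We obtain a progression $P$ of rank $d$ with $|A\cap P|\ge|A|^{1/2}$ and
\[ \log\|P\|\le7\Delta+O_b(\delta\log\delta/\log h). \]
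Since $\log\delta/\log h\ge1$, this is at most $\rho\delta$ for large $C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{sets}}

By the Cauchy--Davenport inequality, $|hA|\ge\min(p,h+1)$. So, taking $C$ large, we may assume that $\delta=\log|A|$ is large in terms of $b$. Suppose that $|hA|\le|A|^b$, and put
\[ h':=\min(h,\lfloor\delta\rfloor),\qquad\rho:=\delta^{C_1/\log h'}. \]
The hypothesis on $h$ and $k$ gives
\begin{equation}\label{rho}
\log\rho\le C_1\max\big(2,\ (\log k)/C\big).
\end{equation}
Let $C_2$ be the constant in Theorem \ref{quant}. As $k\ge C$, \eqref{rho} implies $k\ge(2\rho)^{C_2+1}$ for large $C$. In particular $\log p\ge k\delta\ge\rho\delta$. So Lemma \ref{find} applies with $h'$, and gives a progression $P$ of rank $d\le C_1\delta/\log h'$.

We check the hypotheses of Theorem \ref{quant} for $A\cap P$, with $2\rho$ in place of $\rho$. We have $|A\cap P|\ge\|P\|^{1/(2\rho)}$ and $\log p\ge(2\rho)^{C_2}\log\|P\|$. The ratio $\log(2\rho)/\log h'$ is as small as we wish. If $h'=h$, this follows from \eqref{rho} and $h\ge k\ge C$. If $h'=\lfloor\delta\rfloor$, it holds because $\log\rho\le2C_1$ and $\delta$ is large. Hence $(2\rho)^{C_2d}\le|A|^{1/2}\le|A\cap P|$.

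All of this remains valid when $C_2$ is the constant for the exponent $2b$. With that choice, Theorem \ref{quant} gives $|A^k|>|A\cap P|^{2b}\ge|A|^b$. \qed

\begin{thebibliography}{99}

\bibitem{bssz} T. F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{bp} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{bc} J. Bourgain, M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. \textbf{17} (2004), 473--497.

\bibitem{bkt} J. Bourgain, N. Katz, T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

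\bibitem{chang} M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and applications to the Erd\H os--Szemer\'edi sum-product problems}, Geom. Funct. Anal. \textbf{13} (2003), 720--736.

\bibitem{ccghsz} M.-C. Chang, J. Cilleruelo, M. Z. Garaev, J. Hern\'andez, I. E. Shparlinski, A. Zumalac\'arregui, \emph{Points on curves in small boxes and applications}, arXiv:1111.1543.

\bibitem{chen} H. Chen, \emph{Maximal slope of tensor product of Hermitian vector bundles}, J. Algebraic Geom. \textbf{18} (2009), 575--603; arXiv:0706.0690.

\bibitem{cop} D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology \textbf{10} (1997), 233--260.

\bibitem{fw} G. Faltings, G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549; arXiv:2311.05762.

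\bibitem{grayson} D. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{hb} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem{vhk} P. van Hintum, P. Keevash, \emph{Sharp bounds for a discrete John's theorem}, Combin. Probab. Comput. \textbf{33} (2024).

\bibitem{kms} B. Kerr, J. Mello, I. E. Shparlinski, \emph{An effective local--global principle and additive combinatorics in finite fields}, arXiv:2005.02923.

\bibitem{kerr} B. Kerr, A. Mohammadi, \emph{Points on polynomial curves in small boxes modulo an integer}, arXiv:1803.10373.

\bibitem{km} K. Krupi\'nski, S. Machado, \emph{On the structure of approximate rings}, arXiv:2604.04581.

\bibitem{lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

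\bibitem{ms} L. M\'erai, I. E. Shparlinski, \emph{Sparsity of curves and additive and multiplicative expansion of rational maps over finite fields}, arXiv:1803.02165.

\bibitem{mudgal} A. Mudgal, \emph{An Elekes--R\'onyai theorem for sets with few products}, arXiv:2308.04191.

\bibitem{rag} R. Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.

\bibitem{tao} T. Tao, \emph{The sum-product phenomenon in arbitrary rings}, arXiv:0806.2497.

\end{thebibliography}

\end{document}
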